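# Permutation Cycles And The Condensate Of The Squeezed Hard-Sphere Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Path-integral Monte Carlo (PIMC) simulations indicate that a trapped Bose gas still condenses when squeezed to two dimensions (2D), and they infer the condensate number from permutation cycles. We prove both points for hard spheres in the Gross-Pitaevskii (GP) limit, however many axial levels are thermally occupied. The main result is an asymptotic formula for the cycle distribution of the interacting gas. The mean number of atoms in cycles of length $n$ is the heat trace of the GP Hamiltonian at time $n\beta$, uniformly from $n=1$ to any fixed fraction of the condensate number. It follows that the two standard PIMC estimates converge to the true condensate fraction, and that the extrapolated estimate also reproduces the Hartree-Fock interaction shift.

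**Keywords:** Bose-Einstein condensation; Two-dimensional Bose systems; Permutation cycles; Gross-Pitaevskii limit.

**PACS:** 03.75.Hh, 05.30.Jp, 02.70.Ss

A uniform 2D Bose gas does not condense at positive temperature, yet a finite cloud can do so in a trap flat enough to freeze its axial motion [1]. Fernández and Mullin [2] studied this regime by PIMC, with up to 1000 hard spheres. They estimated the condensate number as the longest cycle that occurs [3], and also by extrapolating the straight part of the cumulative cycle distribution [4]. The two values bracketed a 2D Hartree-Fock prediction, which they took as evidence of condensation into a single state. Here we prove such condensation and determine the curve from which both estimates are read.

For the ideal gas that curve is known exactly [5], and its limit laws are well understood [6]. With interactions, macroscopic loops have been obtained in lattice models [7], but their relation to the condensate is a long-standing problem [8]. Condensation itself was proved by Deuchert, Seiringer and Yngvason [9] at positive temperature in traps of fixed shape, and by Schnee and Yngvason [10] in the ground state of the squeezed trap. A recent preprint [11] treats uniform hard spheres at low temperature. To our knowledge, no asymptotic formula for the individual cycle numbers has been proved for a continuum gas with short-range interactions.

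We set $\hbar=m=\omega=k_B=1$, $T=1/\beta$ and $r=(\xi,z)\in\mathbb R^2\times\mathbb R$. The one-body Hamiltonian is $h_0=h_\perp+h_z$, where

$$h_\perp=\tfrac12(-\Delta_\xi+|\xi|^2)-1,\qquad h_z=\tfrac12(-\partial_z^2+\lambda^2z^2)-\tfrac\lambda2 .$$

The ground states of $h_0$ and $h_z$ are $\psi_0$ and $\chi$. The $N$-body Hamiltonian $H$ has Dirichlet conditions wherever two atoms are within distance $a$. Its canonical partition function is $Z_N$, and its one-body density matrix $\gamma$ has trace $N$. Put

$$\theta(t)=\operatorname{Tr}e^{-th_0},\qquad N_{\rm th}=\sum_{n\ge1}[\theta(n\beta)-1],\qquad g_{2D}=4\pi a\!\int\!\chi^4=(8\pi\lambda)^{1/2}a .$$

We let $N\to\infty$, with $\lambda$ bounded by a fixed power of $N$, and

$$\beta\to0,\qquad\lambda\to\infty,\qquad Ng_{2D}\to g>0,\qquad N_{\rm th}/N\to1-f<1. \tag{1}$$

The product $\lambda\beta$ is unrestricted, so the thermal cloud may be 2D, 3D or intermediate. Since $\theta(\beta)\ge\beta^{-2}$, we have $\beta\ge cN^{-1/2}$. Also $a\sqrt\lambda\asymp1/N$.

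Let $\varphi>0$ be the normalized minimizer of $\langle\varphi,h_\perp\varphi\rangle+\frac{gf}2\int\varphi^4$, and write

$$h=h_\perp+gf\varphi^2,\qquad h\varphi=\mu\varphi,\qquad\Phi=\varphi\chi .$$

A Feynman-Kac configuration consists of a permutation $\pi$ and $N$ paths on $[0,\beta]$, the $i$th running from $r_i$ to $r_{\pi(i)}$. We call these paths *slices*, and time modulo $\beta$ the *phase*. Two slices *meet* if they come within $a$ at the same phase. The law $P$ of the gas is the ideal-gas law $P_0$ conditioned on there being no meeting, an event of probability $Z_N/Z_N^0$. If $c_n$ counts the $n$-cycles, then $u_n=nEc_n$ is the mean number of atoms in them. For the ideal gas, $u_n=\theta(n\beta)Z^0_{N-n}/Z^0_N$. For hard spheres we prove the following.

**THEOREM.** *Assume (1) and fix $\varepsilon>0$.*

*(i) Uniformly for $1\le n\le(f-\varepsilon)N$,*

$$u_n=\big[1+o(\min\{1,n\beta\})\big]\,\frac{\operatorname{Tr}e^{-n\beta(h-\mu)}}{1-e^{-n\beta\lambda}} . \tag{2}$$

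*(ii) For every $K$ and large $N$, a cycle longer than $(f+\varepsilon)N$ has probability at most $e^{-KN\beta}$.*

*(iii) In operator norm, $\gamma/N-f|\Phi\rangle\langle\Phi|\to0$. The column density divided by $N$ converges to $f\varphi^2$ against continuous functions of compact support.*

The precision of (2) at small $n\beta$ resolves the interaction shift of the estimates. Let $Y(l)=\sum_{n\le l}u_n$, so that $Y/N$ is the curve in Fig. 3 of [2], and put

$$\Lambda=\sum_{n\le T}n\beta\,\theta(n\beta)\asymp T\log T+T^2/\lambda .$$

**COROLLARY.** *(a) The longest cycle in $\mathcal N$ independent samples, divided by $N$, tends to $f$ in probability if $\mathcal N\to\infty$ and $\log\mathcal N\le N\beta$.*

*(b) The line through any two points of $Y$ with $T\ll l\le(f-\varepsilon)N$ reaches the height $N$ at $fN+o(N)$.*

*(c) For $T\le l\le C\Lambda$, extrapolation with unit slope gives*

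$$N-Y(l)+l=N-N_{\rm th}-(\mu+o(1))\Lambda .$$

*Up to $o(\Lambda)$, this is the Hartree-Fock value $N-\operatorname{Tr}\,[e^{\beta(h_\perp+2gf\varphi^2+h_z-\mu)}-1]^{-1}$.*

The proof removes short pieces of path and compares the ways of putting them back. The replacement of many small obstacles by a potential goes back to Kac and to Rauch and Taylor [12], although our obstacles move and interact. The comparison of splitting with merging is borrowed from the theory of random transpositions [13]. We begin with two bounds that tie the gas to the ideal one.

**LEMMA 1.** *$Z_N\ge e^{-CN\beta}Z_N^0$ and $\gamma\le CN(h_0+1)^{-1}$.*

*Proof.* Normalized Hermite functions are bounded by $\pi^{-1/4}$ [14]. Thus every occupation-number eigenstate $\Psi$ of the ideal gas has density $\varrho\le CN\sqrt\lambda$. Its pair density is at most $2\varrho(r)\varrho(r')$, so the smallest interatomic distance $d_*$ is below $2a$ with probability at most $CN^2a^3\sqrt\lambda\le CNa^2=o(1)$.

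Let $\mathcal J=\min\{1,(d_*/a-1)_+\}$. Then $\|\mathcal J\Psi\|^2\ge\frac12$, and

$$\langle\mathcal J\Psi,H\mathcal J\Psi\rangle=E_\Psi\|\mathcal J\Psi\|^2+\tfrac12\!\int|\nabla\mathcal J|^2|\Psi|^2\le E_\Psi\|\mathcal J\Psi\|^2+CN .$$

Jensen's inequality, applied to each term of $Z_N\ge\sum_\Psi\langle\mathcal J\Psi,e^{-\beta H}\mathcal J\Psi\rangle$, gives the first bound.

For a unit vector $v$ put $\kappa=\langle v,(h_0+1)^{-1}v\rangle^{-1}$. The operator $h_0+1-\kappa|v\rangle\langle v|$ is nonnegative. By interlacing of eigenvalues, its ideal-gas partition function satisfies $Z'\le\sum_{M\le N}Z_M^0\le(N+1)Z_N^0$. Taking the interacting Gibbs state as a trial state for $Z'$ gives

$$\beta\kappa\langle v,\gamma v\rangle\le N\beta+\log(Z'/Z_N)\le CN\beta .\qquad\square$$

An *ensemble* will mean $P$ multiplied by a probability density that depends only on the cycle structure and is at most $N^2$. By Lemma 1, every ensemble is at most $e^{C_0N\beta}P_0$. An event is *negligible* if its $P_0$-probability is eventually below $e^{-KN\beta}$ for every $K$. The same bound then holds in every ensemble.

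A *strand* is a path made of consecutive slices, and durations are rounded to multiples of $\beta$. A strand is *admissible* if it meets neither itself nor any other slice. We use three Gaussian laws generated by $h_0$: the stationary Ornstein-Uhlenbeck (OU) law $\mathbb S$, with density $\psi_0^2$; the bridge; and the free loop. Under $P_0$, given $\pi$, the cycles are independent free loops. In a coordinate of frequency $w\in\{1,\lambda\}$, the squared Cameron-Martin norm is $\int(\dot y^2+w^2y^2)$, plus a nonnegative boundary term for $\mathbb S$. In particular, the variance of an increment is at most the elapsed time.

Write $\tilde r=(\xi,\sqrt\lambda z)$ and $B_R=\{|\tilde r|\le R\}$. A bridge is *bounded* if its ends lie in $B_R$ and its duration in $[1/R,R]$, for a fixed $R$. Mehler's formula gives the following facts about such a bridge, uniformly in $\lambda$.

- Its part at time distance at least $\delta$ from the ends has law at most $C(R,\delta)\,\mathbb S$. The axial factor of this relative density tends to 1.
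- Each half has law at most $C(R)$ times that of the OU process issued from the corresponding end.

On a free loop of duration at least 1, the covariance of $\tilde r$ at time distance $s$ is at most $Ce^{-s}$. Take independent such loops of total duration $S$, and observe them at times at least $\eta\le1$ apart. The covariance matrix has norm at most $C/\eta$ and trace at most $CS/\eta$, so

$$E\exp\Big(c\eta\sum|\tilde r|^2\Big)\le e^{CS}. \tag{3}$$

Divide $[0,\beta]$ into equal *cells* $J$ of length between $a^2/2$ and $a^2$. Call a slice *regular* if $\sum_J(a+\operatorname{osc}_J)^3\le C_1a\beta$, where $C_1$ is a large constant.

**LEMMA 2.** *For fixed $L,\varepsilon>0$, it is negligible that the number of atoms in loops of duration at least $L$ differs from $fN$ by more than $\varepsilon N$. It is also negligible that some slice is irregular, and the same holds for a stationary strand of bounded duration.*

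*Proof.* Under $P_0$ the $c_n$ are independent Poisson variables of means $\theta(n\beta)/n$, conditioned on $\sum nc_n=N$. Before conditioning, $X=\sum_{n\beta<L}nc_n$ has mean $N_{\rm th}+O(T)$. For fixed real $\kappa$,

$$\log Ee^{\kappa\beta(X-EX)}\le C\beta\sum_{n\beta<L}n\beta\,\theta(n\beta)=o(N\beta).$$

Indeed, the terms with $n\beta<\delta$ contribute at most $C\delta N\beta$, and the others $O_\delta(1)$. Deviations of size $\varepsilon N$ are therefore exponentially unlikely at every rate $KN\beta$. The conditioning event has probability at least $cN^{-2}$, as one sees by placing the remaining $N-X$ atoms in one loop. This proves the first claim.

On a slice, the seminorm $(\sum_J\operatorname{osc}_J^3)^{1/3}$ has mean at most $C(a\beta)^{1/3}$. On the Cameron-Martin unit ball it is at most $(\sum_J\operatorname{osc}_J^2)^{1/2}\le a$. Borell's inequality [15] bounds the probability of irregularity by $\exp[-c(\beta/a^2)^{2/3}]$, and $(\beta/a^2)^{2/3}\ge cN^{1/3}\cdot N\beta$. $\square$

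Part (ii) of the theorem follows at once.

Regularity gives a basic hitting estimate. Suppose that on each cell the law of a random strand is at most $D\sqrt\lambda$ times Wiener measure with a Lebesgue-distributed starting point. Integrating over that point shows that it meets a given slice during $J$ with probability at most $CD\sqrt\lambda(a+\operatorname{osc}_J)^3$. For a strand of duration $t$, it follows that

$$\Pr(\text{it meets one of }M\text{ given regular slices})\le CD\,t\,M/N . \tag{4}$$

By the Feynman-Kac formula we may take $D=C$ for $\mathbb S$. For a free loop we may take $D=C\min\{t,1\}$, because

$$\sup_{r,r'}e^{-th_0}(r,r')/\theta(t)=\prod_{w=1,1,\lambda}\big(w\tanh(wt/2)/\pi\big)^{1/2}.$$

The next lemma is where the scattering length becomes the coupling constant. Put $d=N^{1/4}a$.

**LEMMA 3.** *(a) A free loop or bounded bridge of duration $t\le C$ meets itself with probability $O(tN^{-1/9})$. Two independent bounded bridges meet with probability $O(N^{-1/9})$ if their starts are at least $d$ apart and so are their ends.*

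*(b) Let $\omega=(\xi_s,z_s)_{s\le t}$ be stationary. Let $\omega'$ be the part of an independent bounded bridge at time distance at least $\delta$ from its ends, with planar density $\rho_{s'}$ at time $s'$. Then, uniformly in the bridge,*

$$N\beta\,\Pr(\omega'\text{ meets }\omega\mid\omega)-g\iint\rho_{s'}(\xi_s)\,ds'\,ds\to0\quad\text{in }L^1 .$$

*Proof.* Put $\Delta_0=N^{1/4}a^2$. The mean paths are $C\sqrt\lambda$-Lipschitz, and there are polynomially many cells. Hence, outside an event of probability below every power of $N$, no path moves more than $\ell^{1/2}\log N$ during a run of cells of length $\ell\le\Delta_0$. A meeting then brings two positions within $a'=3a\log N$ at grid times of equal phase.

Suppose a Gaussian vector has independent coordinates with variances at least $c\min\{\Delta,1/w\}$, where $\Delta\le C$. It is then shorter than $a'$ with probability at most a constant times $\sigma(\Delta)=a'^3\Delta^{-1}(\sqrt\lambda+\Delta^{-1/2})$. The three quantities

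$$\Sigma_1=\frac1{a^2}\int_{\Delta_0/4}^{\beta}\sigma(\Delta)\,d\Delta,\qquad\Sigma_2=\frac\beta{a^2}\sum_{1\le j\le CT}j\sigma(j\beta),\qquad\Sigma_3=\frac1{a^2}\sum_{1\le j\le CT}\sigma(j\beta)$$

are bounded by $C\log^3N$ times $N^{-1/8}$, $(N\beta)^{-1}$ and $(N\beta^{3/2})^{-1}$ respectively. Each is therefore $O(N^{-1/9})$.

(a) An increment over a lag $\ell$ obeys the variance bound with $\Delta=\min\{\ell,t-\ell\}$, as one checks by testing the Cameron-Martin norm on a tent function. For distinct slices at equal phase, $\Delta$ is a positive multiple of $\beta$. The probability of a self-meeting is thus at most $Ct\Sigma_3$.

For two bridges, let $\Delta$ be the sum of the time distances to their nearer ends. Pairs of times with $\Delta<\beta$ lie both in the first slices or both in the last. Among them, those with $\Delta<\Delta_0$ give no meeting, because of the separation $d$, and the others contribute $C\Sigma_1$. At most $Cj\beta/a^2$ pairs have $j\beta\le\Delta<(j+1)\beta$, and these contribute $C\Sigma_2$.

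(b) Divide $[0,\beta]$ into intervals $I$ of $\lceil N^{1/2}\rceil$ cells, each preceded by a gap of $\lceil N^{1/4}\rceil$ cells. Treat the remainder as a gap. By the estimate for a single cell, a meeting in a gap has probability $o(1/N\beta)$. Let $A_\alpha$ be the event that a specified slice of $\omega$ meets a specified slice of $\omega'$ during a specified $I$.

To bound multiple meetings we may take $\omega'$ stationary, at the cost of a constant. The expected number of grid pairs $(s,s')$ with $|\omega_s-\omega'_{s'}|\le a'$ is at most $C\log^3N/(N\beta)$. Given this difference, the difference at another pair $(\bar s,\bar s')$ obeys the variance bound with $\Delta=|s-\bar s|+|s'-\bar s'|$. If $\Delta<\beta$, then $s-s'=\bar s-\bar s'$, so pairs from distinct events are separated by a gap. Counting as in (a), we get

$$\sum_{\alpha\ne\alpha'}\Pr(A_\alpha\cap A_{\alpha'})\le\frac{C\log^3N}{N\beta}(\Sigma_1+\Sigma_2)+o(1/N\beta)=o(1/N\beta).$$

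It remains to evaluate $\sum_\alpha\Pr(A_\alpha\mid\omega)$. On $I$, the law of $\omega'$ has a density at most $C\sqrt\lambda$ with respect to Wiener measure with a Lebesgue-distributed start. Since $\lambda|I|\to0$, Mehler's formula shows that this density is $\rho_{s'}(\xi)\chi^2(z)+o(\sqrt\lambda)$, uniformly over paths staying within $o(\lambda^{-1/2})$ of $(\xi,z)$. Integrating over the start gives the volume of the radius-$a$ sausage of the relative path.

The Wiener sausage theorem [16] says that for standard 3D Brownian motion this volume, divided by the duration, tends to $2\pi a$ in $L^1$. Our relative motion has twice the variance, and $|I|/a^2\to\infty$. The increments of $\omega$ on $I$ have a bounded density with respect to Wiener measure. The volume is therefore $4\pi a|I|(1+o(1))$ in $L^1$. By uniform integrability, paths that move more than $(N\lambda)^{-1/2}$ during $I$ contribute $o(a|I|)$. Thus

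$$\Pr(A_\alpha\mid\omega)=4\pi a|I|\,\big[\rho_{s'}(\xi_s)\chi^2(z_s)+o(\sqrt\lambda)\big]\quad\text{in }L^1,$$

where $s,s'$ are the initial times of the two pieces.

We now sum over $\alpha$. The process $z$ is independent of $\xi$, and $\chi^2(z_s)/\sqrt\lambda$ has covariance $O(e^{-\lambda|s-\bar s|})$. We may therefore replace $\chi^2(z_s)$ by its mean $\int\chi^4$. The resulting Riemann sum is $(g_{2D}/\beta)\big[\iint\rho_{s'}(\xi_s)\,ds'\,ds+o(1)\big]$. $\square$

Removing a piece of a loop leaves two loose ends, and we must show that the other slices do not cage them. For a point $r$ and a family $A$ of slices, consider two OU paths of duration $\delta$ issued from $r$. One runs forward from phase 0, and the other backward from phase $\beta$. Let $b^\pm$ be the probabilities that these *branches* meet $A$, and put

$$b(r,A)=\min\big\{1,\;b^++b^-+\mathbf 1[\text{a slice of }A\text{ starts within }d\text{ of }r]\big\}.$$

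If $r$ is an atom, omit the slice starting there from $b^+$ and from the indicator, and omit the slice ending there from $b^-$. Call a random point *typical* if $\tilde r$ is tight and $\lim_{\delta\to0}\limsup_NE\,b(r,\text{all slices})=0$.

**LEMMA 4.** *Take independent free loops of durations at least 1 and total duration $S\le N\beta$, together with at most $N$ fixed slices. Given $K$ and $\varepsilon$, there are $C_K$ and $\delta$ such that, for large $N$ and outside an event of probability $3e^{-KS}$, the atoms of the loops satisfy*

$$\beta\sum_i|\tilde r_i|^2\le C_KS,\qquad\beta\sum_ib(r_i,\text{regular slices})\le\varepsilon S .$$

*Proof.* The first bound follows from (3). For the second, cut the loops into blocks of duration between $\frac12$ and 2. Conditional on their ends, the blocks are independent bridges. Drop from the sum the atoms of blocks with an end outside $B_R$, and the atoms within time $\delta'$ of an end. By (3), suitable $R$ and $\delta'$ make the loss at most $\varepsilon S/2$, outside an event of probability $e^{-KS}$.

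A remaining atom has conditional density at most $C\psi_0^2$. By (4), $Eb(r_i,A)\le C\delta+o(1)$ for any family $A$ of regular slices independent of its block.

Against its own block, $Eb=o(1)$. To see this, consider the position of a branch at time $s$ relative to a slice of the block. It obeys the variance bound of Lemma 3 with $\Delta=\max\{s,\beta\}$. For $s\ge\beta/2$ or $ws\ge1$, the branch itself supplies the variance. Otherwise it is supplied by the fluctuation of $r_i$, given the block outside the times within $\beta/2$ of that atom. The meeting probability is therefore at most $C\Sigma_3$. The indicator has mean at most $CTd^3\sqrt\lambda\beta^{-3/2}=o(1)$.

Now select each block independently with probability $\frac12$. The function $b$ is subadditive in $A$, and selected and unselected blocks play symmetric roles. Hence $b(r_i,\text{regular slices})$ is at most four times the average, over selections, of

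$$\mathbf 1[\text{the block of }i\text{ is selected}]\,\big\{b(r_i,\text{its block})+b(r_i,\text{regular fixed or unselected slices})\big\}.$$

Fix the selection and the unselected blocks, and sum $\beta$ times this expression within each selected block. This gives at most $2S$ independent variables, each bounded by 4 and with mean at most $C\delta+o(1)$. By Jensen's inequality, the sum $V=\beta\sum b$ over the remaining atoms obeys

$$Ee^{\kappa V}\le\exp\big[Se^{16\kappa}(C\delta+o(1))\big].$$

Choose $\kappa=2(K+1)/\varepsilon$, and then $\delta$ so small that the right side is at most $e^S$. Markov's inequality completes the proof. $\square$

Call a loop *long* if its duration is at least 1. Apply Lemma 4 to all long loops, with $K$ large. By Lemmas 1 and 2, in any ensemble an atom chosen from the long loops with conditional probabilities at most $C/N$ is typical. An independent sample from $\psi_0^2$ is typical by (4).

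We next show that the configuration acts on a test strand as a potential. Let $\nu_N=N^{-1}\sum\delta_{\xi_i}$, where the sum is over atoms in long loops. For a function $F$ of the planar part of a stationary strand of duration $t$, put

$$\mathcal A(F)=E_{\mathbb S}\big[F\,\mathbf 1\{\text{the strand meets no slice of the configuration}\}\big].$$

**LEMMA 5.** *In any ensemble, every subsequence has a further subsequence along which, jointly in law,*

$$\nu_N\to\rho(\xi)\,d\xi,\qquad\mathcal A(F)\to E_{\mathbb S}\Big[F\,e^{-g\int_0^t\rho(\xi_s)ds}\Big].$$

*Here $\rho\ge0$ is a random integrable function with $\int\rho=f$. The convergence is uniform on compact subsets of $L^1(\mathbb S)$, and is unaffected by removing $O(T)$ slices.*

*Proof.* First take $|F|\le1$, and fix a small $\tau$. Cut each long loop into blocks of duration $\tau$, and discard the following slices:

- the remainders of the long loops;
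- the blocks with an end outside $B_R$, where $R=\tau^{-1/2}$;
- the first and last time $\tau^2$ of each block;
- the loops with duration in $[\tau,1)$.

By (3) and Lemma 2, this discards $O(\tau N)$ slices with probability tending to one. By (4), it changes $\mathcal A(F)$ by $O(\tau)$. Call what is left of a block its *core*.

Under $P_0$, given $\pi$ and the ends of the blocks, the cores and the loops shorter than $\tau$ are independent. Delete any irregular slices. Changing one of these objects, with $n_j\le\tau T$ slices, then changes $\mathcal A(F)$ by at most $Cn_j/N$.

McDiarmid's inequality [17] bounds the probability of a deviation $x$ from the mean by $2\exp(-2x^2/\sum_jc_j^2)$, where the $c_j$ bound the individual changes. Here $\sum c_j^2\le C\tau/(N\beta)$. A deviation $C'\sqrt\tau$, with $C'$ large, thus has probability at most $e^{-(C_0+1)N\beta}$. Its probability therefore vanishes in the ensemble too.

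The conditional mean is $E_{\mathbb S}[F\prod_j(1-p_j)]$, where $p_j$ is the probability that object $j$ meets the given test strand. Apply (4) with the test strand as the regular obstacle. The short loops contribute $O(\tau)$ to $\sum p_j$, and each core has $p_j\le C_\tau/(N\beta)$.

Let $\rho_N^\tau$ be $(N\beta)^{-1}$ times the sum of the time-integrated conditional planar densities of the cores. Lemma 3(b) shows that the cores contribute $g\int_0^t\rho_N^\tau(\xi_s)\,ds+o(1)$ in $L^1(\mathbb S)$. Hence, with probability tending to one,

$$\Big|\mathcal A(F)-E_{\mathbb S}\big[Fe^{-g\int\rho_N^\tau}\big]\Big|\le C\sqrt\tau,\qquad\Big|\int v\,d\nu_N-\int v\rho_N^\tau\Big|\le C\sqrt\tau . \tag{5}$$

The second inequality holds for each fixed continuous $v$ with $|v|\le1$, by the same concentration argument.

For fixed $\tau$, the functions $\rho_N^\tau$ are mixtures of Gaussians from a compact family, so they lie in a compact subset of $L^1$. The measures $\nu_N$ are tight by (3). Pass to a joint limit for $\tau=1/k$ and for countable dense families of $t$, $F$ and $v$.

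By (5), the limits satisfy $\|\nu-\rho^\tau\|_{TV}\le C\sqrt\tau$. Thus $\nu$ has a density $\rho$, and $\rho^\tau\to\rho$ in $L^1$. Its mass is $f$ by Lemma 2. The functional $\rho\mapsto E_{\mathbb S}[Fe^{-g\int\rho}]$ is Lipschitz on nonnegative functions in $L^1$, which identifies the limit of $\mathcal A(F)$. Finally, $\mathcal A$ is a contraction on $L^1(\mathbb S)$, and (4) controls changes of $t$ and the removal of slices. $\square$

A *window* is a piece of a loop of bounded duration. Resampling a window identifies $\rho$, and gives the weight of every reconnection that we shall need.

**LEMMA 6.** *In any ensemble, $\rho=f\varphi^2$. Moreover, remove one or two windows. Choose at most two distinct starts $r_k$ and as many distinct ends $r_k'$, all typical. Each start or end is either a start or end, respectively, of a removed window, or an independent sample from $\psi_0^2$. The total Feynman-Kac weight $W$ of admissible strands from $r_k$ to $r_k'$, with durations tending to $t_k>0$, satisfies*

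$$W=(1+o(1))\prod_k\chi(z_k)\chi(z'_k)\,e^{-t_kh}(\xi_k,\xi_k')\quad\text{in probability}. \tag{6}$$

*Proof.* By tightness we may assume that the bridges are bounded. The free kernel is then $(1+o(1))\chi(z)\chi(z')e^{-th_\perp}(\xi,\xi')$. By Lemma 3(a) and typicality, the new strands meet themselves or each other with vanishing probability. Their first and last time $\delta$ meet the old slices with probability at most $C(R)\sum b$, the sum running over their starts and ends.

Lemma 5 applies to their middle parts, whose planar densities relative to $\mathbb S$ form a compact set in $L^1$. It gives the continuous kernel of

$$e^{-\delta h_\perp}e^{-(t-2\delta)h_\rho}e^{-\delta h_\perp},\qquad h_\rho=h_\perp+g\rho .$$

As $\delta\downarrow0$, this decreases pointwise to the Feynman-Kac kernel of $e^{-th_\rho}$. Along a subsequence, $W/\prod\chi\chi$ therefore converges jointly in law to the product of these kernels at the limiting ends. The same argument allows a bounded continuous function $v$ of the planar midpoint to be inserted.

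Since $\rho\ge0$ is integrable, $e^{-th_\rho}$ improves positivity, and $h_\rho$ has discrete spectrum with a simple positive ground state $\varphi_\rho$ [18]. By Fubini's theorem, the kernel is positive whenever both arguments avoid a Lebesgue-null set.

Choose an atom uniformly from the loops of duration at least $2s+1$, and take the window of duration $2s$ centered on it. Given everything else, this window is a bridge conditioned to be admissible. Resampling it changes $\nu_N$ by $o(1)$. Test the resulting identity against bounded Lipschitz functions of $\nu_N$ and pass to the limit. This gives

$$\frac1f\int v\rho=E\left[\frac{(e^{-sh_\rho}\,v\,e^{-sh_\rho})(\xi,\xi')}{e^{-2sh_\rho}(\xi,\xi')}\,\middle|\,\rho\right].$$

By Lemma 2, each end has conditional law $\rho/f$, for every $s$. As $s\to\infty$, the spectral gap makes the bounded ratio converge in probability to $\int v\varphi_\rho^2$. Hence $\rho=f\varphi_\rho^2$.

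For every normalized $\psi$, the GP functional $\mathcal E$ now satisfies

$$\mathcal E(\psi)-\mathcal E(\varphi_\rho)=\langle\psi,h_\rho\psi\rangle-\langle\varphi_\rho,h_\rho\varphi_\rho\rangle+\frac{gf}2\int(|\psi|^2-\varphi_\rho^2)^2\ge0 .$$

Thus $\varphi_\rho=\varphi$. The limit is deterministic, so no subsequence is needed. The kernel of $e^{-th}$ is continuous and positive, and (6) follows. $\square$

We shall use (6) together with the standard consequence of the gap,

$$e^{s\mu}e^{-sh}(\xi,\xi')\to\varphi(\xi)\varphi(\xi')\quad\text{locally uniformly as }s\to\infty . \tag{7}$$

In the Feynman-Kac sum, the $n$-loops carry the factor $n^{-c_n}/c_n!$. Marking an atom cancels the factor belonging to its loop. The weight of configurations with marked windows is therefore $\int W\,d\mathfrak M$, where $\mathfrak M$ is the Feynman-Kac measure of the closed loops and open strands left outside the windows. Different reconnections have the same $\mathfrak M$.

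Suppose that $W'/W$ is within $\varepsilon$ of a positive constant with probability at least $1-\varepsilon$, under the normalized measure $W\,d\mathfrak M$. Then $\int W'd\mathfrak M/\int W\,d\mathfrak M$ is at least that constant minus $O(\varepsilon)$. If the same holds under $W'd\mathfrak M$, the matching upper bound follows.

Marking a whole loop gives, in the same way,

$$u_n=q_n\,\theta(n\beta)\,s_n,\qquad q_n=Z_{N-n}/Z_N . \tag{8}$$

Here $s_n$ is the probability that a free $n$-loop is admissible in an independent gas of $N-n$ atoms. By (4) and Lemmas 2 and 3(a),

$$s_n=1-o(n\beta)\quad\text{if }n\beta\to0 . \tag{9}$$

**LEMMA 7.** *If $k\beta\to t\in(0,\infty)$, then $q_k\to e^{t\mu}$. Also $q_1=1+\beta(\mu+o(1))$.*

*Proof.* Put $m=\lfloor sT\rfloor$. Compare a window of $m+k$ slices in the $N$-atom gas with a window of $m$ slices in the $(N-k)$-atom gas. In each case require the rest of its loop to have duration at least 1. The measure $\mathfrak M$ is the same for both. By Lemma 2, the total weights are $Z_N(fN+o(N))$ and $Z_{N-k}(fN+o(N))$.

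The ends are typical on both sides, and their tightness is uniform in $s$. By (6) and (7), the ratio of the two weights $W$ tends to $e^{t\mu}$ as $N\to\infty$ and then $s\to\infty$. This proves the first claim.

For the second, insert $k$ independent free 1-loops. By (4), they are jointly admissible with probability $1-o(1)$, uniformly over regular configurations. With $\theta_1=\theta(\beta)$, removal and insertion give

$$E[c_1(c_1-1)\cdots(c_1-k+1)]\le\theta_1^kq_k,$$

$$\frac{Z_{N+k}}{Z_N}\ge(1-o(1))\,\theta_1^k\,E\big[(c_1+k)^{-k}\mid\text{all slices regular}\big].$$

Apply Jensen's inequality to the convex functions $(c_1-k)_+^k$ and $(c_1+k)^{-k}$, and use the first claim for $N$ and for $N+k$. The conditioning changes $Ec_1$ by $o(1)$, so

$$|Ec_1-\theta_1(1+\beta\mu)|\le k+o(\beta\theta_1).$$

Since $\theta_1\ge\beta^{-2}$, we have $k\le(t+o(1))\beta\theta_1$. Letting $t\to0$ gives $Ec_1=\theta_1[1+\beta(\mu+o(1))]$. Equations (8) and (9) complete the proof. $\square$

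Any sequence of atom numbers between $(1-f+\varepsilon)N$ and $N$ satisfies (1) along subsequences, with a product $gf$ no larger than the original one. Lemma 7 applies to every such sequence. Multiplying the successive ratios gives

$$q_n\le e^{Cn\beta}\quad\text{for }n\le(f-\varepsilon)N,\qquad q_n=e^{n\beta(\mu+o(1))}\quad\text{for }n=O(T). \tag{10}$$

*Proof of part (i).* It suffices to consider sequences along which $t=n\beta$ has a limit in $[0,\infty]$.

Suppose first that $t\to0$. The Feynman-Kac formula and Jensen's inequality give

$$0\le\operatorname{Tr}e^{-th_\perp}-\operatorname{Tr}e^{-th}\le tgf\int\varphi^2(\xi)\,e^{-th_\perp}(\xi,\xi)\,d\xi\le C . \tag{11}$$

Since $\operatorname{Tr}e^{-th_\perp}\ge t^{-2}$, the two traces agree to relative order $t^2$. Equations (8)–(10) now give (2).

Suppose next that $t$ has a positive finite limit. Ignoring a time $\delta$ of the inserted loop changes $s_n$ by $O(\delta)+o(1)$. The rest has a density relative to $\mathbb S$ whose planar factor converges in $L^1$ and whose axial factor tends to 1 in $L^1$. Lemmas 3(a), 5 and 6 give

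$$\theta(t)s_n=\operatorname{Tr}\big[e^{-\delta h_\perp}e^{-(t-\delta)h}\big]+O(\delta)+o(1).$$

Letting $\delta\to0$ and using (10) proves (2).

Finally let $t\to\infty$, where we must show that $u_n\to1$. Let $G(n)=\sum_{l\ge n}u_l$ and $m=\lfloor sT\rfloor$. Consider outside configurations with two open strands, one of $n-m$ slices and the other of duration at least 1. They can be closed with two windows of $m$ slices in two ways.

Closing each strand on itself gives an $n$-loop with a marked atom, and a marked atom in another loop of length at least $m+T$. By Lemma 2, the total weight divided by $Z_N$ is

$$X_{\rm split}=u_n(fN-n+o(N))+o(1).$$

Closing them crosswise gives one loop with a marked atom, the second window starting $n$ steps later. The corresponding weight is

$$X_{\rm merge}=G(n+m+T).$$

We check that the four ends are typical on either side, provided that side has weight at least $cN$. Its normalized law is then an ensemble. On the merged side each end has conditional probabilities at most $C/N$, up to a negligible event, so it is typical. The same is true of the ends in the second loop on the split side.

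For the marked $n$-loop, (8) and (10) bound the joint law of that loop and the remaining atoms by $Ce^{Ct}$ times the law of a free loop and an independent $(N-n)$-atom gas. Lemma 4, with $S=t\to\infty$ and $K>C$, shows that its marked atom and that atom's $m$th successor are typical. All the tightness bounds are uniform in $s$.

By (6) and (7), the ratio of the two reconnection weights tends to 1 as $N\to\infty$ and then $s\to\infty$. Since $c$ is arbitrary,

$$|X_{\rm split}-X_{\rm merge}|\le\varepsilon_s(X_{\rm split}+X_{\rm merge})+o(N),\qquad\varepsilon_s\to0 .$$

As $X_{\rm merge}\le N$, this first shows that $u_n$ is bounded throughout the range considered, and also with $\varepsilon/2$ in place of $\varepsilon$. We may then replace $G(n+m+T)$ by $G(n)$, and obtain

$$u_n\,(fN-n)=G(n)+o(N). \tag{12}$$

Equation (12) holds along all such sequences. It is therefore uniform on $n_0\le n\le(f-\varepsilon)N$ whenever $n_0\beta\to\infty$. By Lemma 2, we can let $n_0\beta$ grow so slowly that $n_0=o(N)$ and $G(n_0)=fN+o(N)$.

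Put $y_n=G(n)/(fN-n)$. Then $y_{n_0}\to1$, and by (12)

$$y_{n+1}-y_n=\frac{y_n-u_n}{fN-n-1}=o(1/N).$$

Hence $y_n\to1$ and $u_n\to1$, uniformly. $\square$

*Proof of part (iii).* Under $P_0$, given $\pi$, an atom in a loop shorter than $\tau$ has planar density at most $C\tau$. By the concentration argument of Lemma 5, under $P$ these loops put at most $C\sqrt\tau N$ atoms in a fixed disc, with probability tending to one. Loops with duration in $[\tau,1)$ contain $o(N)$ atoms. Since $\nu_N\to f\varphi^2$, the claim about the column density follows.

The kernel of $Z_N\gamma$ is the weight of configurations with one open strand. Keep only strands with at least $2m+T$ slices, and remove the first and last $m=\lfloor sT\rfloor$ of these. What remains has the same measure $\mathfrak M$ as the outside of a window of $2m$ slices. Therefore

$$\langle\Phi,\gamma\Phi\rangle\ge(fN+o(N))\,E\,[W_{\rm open}/W_{\rm closed}],$$

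where $W_{\rm open}$ has two free ends integrated against $\Phi$. Write these integrals as averages over samples from $\psi_0^2$. By (6) and Fatou's lemma, the limit inferior of the expectation is at least

$$E\left[\frac{e^{-2s\mu}\varphi(\xi)\varphi(\xi')}{e^{-2sh}(\xi,\xi')}\right]$$

along any subsequence on which the ends converge in law. Letting $s\to\infty$ and using (7) gives $\liminf\langle\Phi,\gamma\Phi\rangle/N\ge f$.

By Lemma 1, the part of $\gamma/N$ orthogonal to $\chi$ has norm at most $C/\lambda$. Its compression to the axial ground state is at most $C(h_\perp+1)^{-1}$, so these compressions are relatively compact in norm. Any limit $\Gamma$ is nonnegative and satisfies $\langle\varphi,\Gamma\varphi\rangle\ge f$. The column density bounds its trace over every disc by $f$. Hence $\Gamma=f|\varphi\rangle\langle\varphi|$. $\square$

*Proof of the corollary.* For (a), part (ii) and a union bound exclude cycles longer than $(f+\varepsilon)N$ from all the samples. By (2), the mean number of cycles with length between $(f-2\varepsilon)N$ and $(f-\varepsilon)N$ tends to $\log\frac{f-\varepsilon}{f-2\varepsilon}>0$. A sample contains at most $1/(f-2\varepsilon)$ of them, so the probability that it contains one is bounded below.

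For (b), equation (2) and Lemma 2 give slope $1+o(1)$ and $Y(l)=(1-f)N+l+o(N)$.

For (c), equations (2) and (11) give, uniformly for $n\le T$,

$$u_n=\theta(n\beta)\big[1+n\beta(\mu+o(1))+O(n^2\beta^2)\big].$$

The last term sums to $O(T+\lambda^{-1}T\log T)=o(\Lambda)$. Also $\sum_{T<n\le l}(u_n-1)=O(T)+o(l)=o(\Lambda)$. Thus $Y(l)-l=N_{\rm th}+(\mu+o(1))\Lambda$.

The Hartree-Fock sum is $\sum_n\operatorname{Tr}e^{-n\beta(h_\perp+2gf\varphi^2+h_z-\mu)}$. Its terms with $n\le T$ have the same expansion, because (11) holds with the potential doubled. The remaining terms total $O(T)$, since $h_\perp+2gf\varphi^2-\mu$ has a strictly positive lowest eigenvalue. $\square$

The squeezed gas therefore condenses into a single state, the 2D GP minimizer, and both cycle estimates measure its occupation. The limiting coupling is $g_{2D}$ with the true $\lambda$ for every value of $\lambda\beta$, so the smaller fitted anisotropy reported in [2] is not a leading-order thermal effect in this limit. The results concern the GP limit (1), and not the fixed-coupling limit in which a Kosterlitz-Thouless transition occurs [19]. They show that the gap between the two estimates is $o(N)$. They do not show that the largest eigenvalue of $\gamma$ lies inside that gap at finite $N$, or that it shares the correction of order $\Lambda$.
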